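# Exact Dynamical Scaling of Surface Roughness and Entanglement Entropy in the Random-Dimer Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of fermions in the random-dimer model have suggested Family-Vicsek scaling of the quantum surface roughness with exponents $(\alpha,\beta,z)\simeq(0.352,0.337,1.00)$. We prove that the scaling holds and that the exponents are exactly $(1/4,1/4,1)$. On a ring of $M$ sites with disorder strength $W$, the squared roughness is asymptotically $W^{-1}\sqrt M\,F(vt/M)$, where $v=2\sqrt{1-W^2}$ and $F$ does not depend on $W$. Before saturation it equals $\sqrt{vt}/W$ to leading order. The entanglement entropy has a scaling limit of the same form, with exponents $(1/2,1/2,1)$. The proof covers the whole delocalized phase except $W=1/\sqrt2$.

*Introduction.* Correlated disorder can leave isolated energies at which the localization length of a one-dimensional chain diverges. The standard example is the random-dimer model (RDM) [1]. Its spectrum is pure point [2], yet the averaged $q$th moment of a wave packet grows with exponent $\max(0,q-1/2)$ [3,4]. The same resonant energies produce clock level statistics [5] and logarithmically enhanced ground-state entanglement [6].

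Fujimoto, Hamazaki, and Kawaguchi introduced a quantum surface roughness [7] and studied it after a quench in the RDM [8]. For $M\le1200$ they found Family-Vicsek (FV) scaling with anomalous exponents, and a corresponding scaling of the entanglement entropy (EE). Quantum FV scaling has since been related to transport by scaling arguments [9] and observed in cold atoms [10]. To our knowledge, the RDM exponents have been known only from numerical fits.

In this Letter we solve the problem for the Hamiltonian, initial state, boundary condition, and observables of Ref. [8]. The fitted values of $\alpha$ and $\beta$ turn out not to be the asymptotic ones.

| | Ref. [8] (numerical) | This work (proved) |
|---|---|---|
| Roughness exponents | $(0.352,0.337,1.00)$ | $(1/4,1/4,1)$ |
| EE exponents | $(0.704,0.674,1.00)$ | $(1/2,1/2,1)$ |
| Dependence on $W$ | exponents nearly constant | only through $1/W$ and $v$ |
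| Growth law | fitted power | $w^2\simeq\sqrt{vt}/W$ |

*Theoretical model.* We set $\hbar$ and the hopping to one. Free fermions move on a ring with an even number $M$ of sites and one-particle Hamiltonian
$$(H\psi)(j)=-\psi(j+1)-\psi(j-1)+V_j\psi(j).\tag{1}$$
The dimer potentials $V_{2n-1}=V_{2n}=\pm W$ are independent, with equal probabilities. This is the RDM of Ref. [8] up to an energy shift. Its resonances are at $E=\pm W$. Throughout we assume
$$0<W<1,\qquad W\ne1/\sqrt2 .$$
Initially the even sites are occupied and the odd sites are empty. The disorder average is denoted by $\mathbb E$.

*Surface-height operator and the roughness.* Following Refs. [7,8], let $\hat h_j=\sum_{i\le j}(\hat n_i-\frac12)$ and
$$w(M,t)^2=\frac1M\sum_{j=1}^M\mathbb E\big\langle(\hat h_j-h_{\rm av})^2\big\rangle_t,\qquad h_{\rm av}=\frac1M\sum_{j=1}^M\mathbb E\langle\hat h_j\rangle_t .\tag{2}$$
This includes both quantum and sample-to-sample fluctuations. FV scaling means that $w/M^\alpha$ becomes a function of $t/M^z$, which grows with exponent $\beta$ at small argument and tends to a constant at large argument.

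*Surface-roughness dynamics.* Our main result is the following.

**Theorem 1.** *There is a continuous function $F$, independent of $W$, with these properties.*

*(a) For all $M$ and all $t\ge1$, $w(M,t)^2\le C\sqrt{\min(t,M)}$, where $C$ depends only on $W$.*

*(b) Locally uniformly in $u\ge0$,*
$$\lim_{M\to\infty}\frac{W}{\sqrt M}\,w(M,uM/v)^2=F(u).\tag{3}$$

*(c) If $t\to\infty$ and $t/M\to0$, then $w(M,t)^2=[1+o(1)]\sqrt{vt}/W$. Also $F(u)=\sqrt u\,[1+O(u)]$ as $u\to0$.*

*(d) $F(u)>0$ for $u>0$, and $F(u)\to F_\infty\in(0,\infty)$ as $u\to\infty$. The infinite-time average of $w(M,t)^2$ at fixed $M$ is $[F_\infty+o(1)]\sqrt M/W$.*

The exponents have a simple origin. A state at distance $d$ from a resonance has localization length of order $d^{-2}$. It carries particles to a cut from a distance of at most about $\min(d^{-2},t,M)$, and integrating over $d$ gives $\sqrt{\min(t,M)}$.

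The function $F$ is determined by a random Dirac operator. Let $B$ be a complex Brownian motion with $\mathbb E|B(x)|^2=x$, and let $Y(x;\zeta)$ solve the Itô equation
$$dY=\Big(i\zeta\sigma_z+\frac{\lambda^2}2\Big)Y\,dx+\lambda\begin{pmatrix}0&dB\\ d\bar B&0\end{pmatrix}Y,\qquad Y(0)=1.\tag{4}$$
Let $\theta$ be an independent uniform angle. Define $\mathcal D$ on $L^2([0,1],\mathbb C^2)$ as the Dirac operator with transfer matrix $Y$ and boundary condition $\Psi(0)=e^{i\theta\sigma_z}\Psi(1)$. Write $\Pi_L$ for its spectral projection on $[0,L]$, and $\chi_y$ for the indicator of $[0,y]$. We set
$$\mathcal T_\varphi(y,u)=\lim_{K\to\infty}\lim_{L\to\infty}\frac{\sqrt2}{L}\int_{-K}^K\!d\lambda\;\mathbb E\operatorname{tr}\varphi\Big(\Pi_L\big[e^{iu\mathcal D}\chi_ye^{-iu\mathcal D}-\chi_y\big]\Pi_L\Big).\tag{5}$$
Then $F(u)=\frac14\int_0^1\mathcal T_{x^2}(y,u)\,dy$.

*Entanglement entropy and surface roughness.* Let $S_{\rm EE}(M,t)$ be the disorder-averaged von Neumann entropy of $[1,M/2]$. Define
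$$s(x)=-\nu\ln\nu-(1-\nu)\ln(1-\nu),\qquad \nu=\tfrac12\big(1+\sqrt{1-x^2}\big).$$

**Theorem 2.** *Statements (a), (b), and (d) hold with $w^2$ replaced by $S_{\rm EE}$ and $F$ replaced by $G(u)=\mathcal T_s(\frac12,u)$. There is a constant $\sigma\ge4\ln2$, independent of $W$, such that $G(u)=\sigma\sqrt u$ for all small $u$. If $t\to\infty$ and $t/M\to0$, then*
$$S_{\rm EE}(M,t)=[\sigma+o(1)]\,\frac{\sqrt{vt}}W=[\sigma+o(1)]\,w(M,t)^2.\tag{6}$$

Reference [8] obtained $S_{\rm EE}\simeq3w^2$ by assuming a flat distribution of correlation-matrix eigenvalues, and proved a comparison with a loss of $\ln M$. Equation (6) establishes the proportionality without that assumption or loss.

*Conclusion and outlook.* The RDM obeys FV scaling with exponents $(1/4,1/4,1)$ and with scaling functions independent of the disorder strength. We have not evaluated $\sigma$ or the plateau values in closed form, nor the subleading terms that affect fits at moderate sizes. The value $W=1/\sqrt2$, where further critical energies appear [2], and the endpoint $W=1$ are not treated.

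---

# Supplemental Material

The proofs are arranged as follows:

- (I) Transfer matrices near the resonances
- (II) Eigenstate estimates uniform up to the resonances
- (III) Reduction of the roughness and the EE to a one-particle operator
- (IV) Scaling functions and saturation
- (V) Growth law

Constants $C,c>0$ may depend on $W$. The operator, trace, and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$. We write $X\prec a$ if $(\mathbb E|X|^p)^{1/p}\le C_pa$ for every $p<\infty$. Such bounds can be added and multiplied.

Let $d(E)$ be the distance from $E$ to $\pm W$, and put
$$k=\arccos W,\qquad g=\tfrac12\cot^2k,\qquad \Lambda=\operatorname{diag}\big((-1)^j\big).$$
Then $v=2\sin k$ and $v\sqrt g=\sqrt2\,W$. Conjugation by $\Lambda$ together with $V\to-V$ sends $H$ to $-H$, so the two resonances are equivalent.

## I. Transfer matrices near the resonances

Put $\Phi_n=(\psi(2n+1),\psi(2n))^T$. The eigenvalue equation reads $\Phi_n=D_n\Phi_{n-1}$, where
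$$D_n=\mathsf A(V_{2n}-E)^2,\qquad \mathsf A(y)=\begin{pmatrix}y&-1\\1&0\end{pmatrix}.$$
Write $T(n,m)=D_n\cdots D_{m+1}$ and $T_n=T(n,0)$. We use a normal form as in Ref. [3] and a diffusion limit of the type introduced in Ref. [11].

Let $E=-W+\delta$. Put $\epsilon_n=+1$ if $V_{2n}=-W$, and $\epsilon_n=-1$ otherwise. In the basis $(e,\bar e)$ with $e=(e^{ik},1)^T$, real transfer matrices belong to $SU(1,1)$. Direct calculation gives
$$\mathsf A(2W)e=e^{ik}e,\qquad \mathsf A(0)e=\frac{i}{\sin k}e-ie^{ik}\cot k\;\bar e,\qquad \mathsf A(-\delta)^2=-1-\delta\mathsf A(0)+O(\delta^2).$$
Differentiating $2\cos k=2W-\delta$ gives the first-order phase of the other dimer. Hence
$$D=e^{i\phi_\epsilon\sigma_z}\Big[1+\frac{i\delta\sigma_z}{\sin k}+\delta\begin{pmatrix}0&b_\epsilon\\\bar b_\epsilon&0\end{pmatrix}+O(\delta^2)\Big],$$
with $\phi_+=\pi$, $\phi_-=2k$, and $|b_+|=\cot k$.

Conjugation by $\exp\delta\begin{pmatrix}0&\gamma\\\bar\gamma&0\end{pmatrix}$ adds $\gamma(1-e^{-2i\phi_\epsilon})$ to $b_\epsilon$. Since $e^{4ik}\ne1$, we can choose $\gamma$ so that $b_\epsilon=\epsilon b$ with $|b|=\cot k$. We call the result the adapted basis.

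In this basis, let $\theta_n$ be the sum of the arguments of the upper-left entries of $D_1(E),\dots,D_n(E)$. For complex $\omega$ put $Y_n=e^{-i\theta_n\sigma_z}T_n(E+\omega)$, keeping the basis and the phases fixed at $E$. Then $Y_n=(1+X_n)Y_{n-1}$ with
$$X_n=\delta\epsilon_n\begin{pmatrix}0&be^{-2i\theta_{n-1}}\\\bar be^{2i\theta_{n-1}}&0\end{pmatrix}+g\delta^2+\frac{i\omega\sigma_z}{\sin k}+O_n+O\big((|\delta|+|\omega|)(\delta^2+|\omega|)\big).\tag{S-1}$$
The matrix $O_n$ is off-diagonal. Its entries are $e^{\mp2i\theta_{n-1}}$ times coefficients of size $O(\delta^2+|\omega|)$, which depend on the disorder only through $\epsilon_n$.

We call $(E,\ell)$ *admissible* if $\ell\ge1$ and $\ell\,d(E)^2\le C_0$. The constant $C_0$ is arbitrary, and other constants may depend on it.

**Proposition 1.**

*(i) For admissible $(E,\ell)$ and $r\ge1$,*
$$\mathbb E\sup\{\|T_n(z)\|^p:\ n\le r\ell,\ |z-E|\le C_0/\ell\}\le e^{C_pr}.$$

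*(ii) Let $\delta=\lambda/\sqrt{gM}$ and $\omega=v\zeta/M$. Then $Y_{\lfloor xM/2\rfloor}$ converges in law to the solution of Eq. (4), locally uniformly in $\zeta$. If $\lambda$ is sampled uniformly from an interval, $\theta_{M/2}$ converges jointly, modulo $2\pi$, to a uniform angle independent of $(\lambda,B)$.*

*(iii) There is $a\in(0,1]$ such that $\mathbb E|T_n(E)\xi|^{-a}\le Ce^{-cn\,d(E)^2}$ for all $E\in[-3,3]$ and all real unit vectors $\xi$.*

*Proof.* (i) The case of bounded $\ell$ is immediate. Otherwise Eq. (S-1) gives $X_n=O(\ell^{-1/2})$ and $\mathbb E(X_n|\text{past})=O(\ell^{-1})$. The Burkholder and Gronwall inequalities give $\max_{n\le\ell}\|Y_n\|\prec1$ at each fixed $z$. Subharmonicity on a larger disc allows the supremum over $z$. Multiplying $\lceil r\rceil$ independent stretches proves (i).

(ii) For $p=1,2$ we have $|\mathbb Ee^{2ip\phi_\epsilon}|=|1+e^{4ipk}|/2<1$. The case $p=2$ uses $W\ne1/\sqrt2$. Therefore $\sum_{n\le N}e^{2ip\theta_n}=O(\sqrt N)$ in mean square, and the sum of the $O_n$ vanishes in the limit. By the martingale central limit theorem,
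$$\sqrt{2/M}\,\frac b{|b|}\sum_{n\le xM/2}\epsilon_ne^{-2i\theta_{n-1}}\ \Longrightarrow\ B(x).$$
Thus $\sum X_n$ converges to the process driving Eq. (4). It is a martingale with bounded quadratic variation plus a term with bounded total variation. Under these conditions, solutions of linear equations converge together with their driving processes [13]. Part (i) gives tightness as analytic functions of $\zeta$.

Now let $\lambda$ be random. Shifting $E$ by $v\zeta/M$, with $\zeta$ real, changes its law by $o(1)$ in total variation. It changes $\theta_{xM/2}$ by $\zeta x+O(M^{-1/2})$. Every subsequential limit of $(\lambda,\theta,B)$ is therefore invariant under
$$(\theta,B)\mapsto\Big(\theta+\zeta,\ \int_0^{\,\cdot}e^{-2i\zeta x}dB(x)\Big).$$
The flow on $B$ is a Gaussian flow whose covariances decay by the Riemann–Lebesgue lemma, so it is mixing. For $p\ne0$, the function $\mathbb E(e^{ip\theta}|\lambda,B)$ is an eigenfunction of this flow with nonzero frequency, and must vanish. This proves independence and uniformity.

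(iii) In Eq. (4) take $\lambda=\pm1$ and $\zeta=0$. A real solution has the form $(\psi,\bar\psi)$. By Itô's formula, $\ln|\psi(1)/\psi(0)|$ is Gaussian with mean $1/2$ and variance $1/2$. Hence $\mathbb E|\psi(0)/\psi(1)|=e^{-1/4}$.

Parts (i) and (ii), with compactness of the unit circle, now give $\mathbb E|T_n\xi|^{-1}\le e^{-1/8}$ for small $\delta$ and $n=\lfloor1/(2g\delta^2)\rfloor$. Here the norm is that of the adapted basis. Iteration proves (iii) near the resonances.

At every $E\ne\pm W$ the Lyapunov exponent is positive [2]. The two dimer matrices have no common eigenvector there, because $\mathsf A(y)^2=y\mathsf A(y)-1$ and the eigenvectors $(\mu,1)$ of $\mathsf A(y)$ satisfy $\mu+1/\mu=y$. For such an irreducible family, $n^{-1}\mathbb E\ln|T_n\xi|$ converges to the Lyapunov exponent uniformly in $\xi$ [14]. So $\sup_\xi\mathbb E|T_n\xi|^{-a}<1$ for some $n$ and small $a$. This persists in a neighborhood of $E$. Compactness and iteration finish the proof. ∎

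## II. Eigenstate estimates uniform up to the resonances

Let $P(E,\ell)$ be the spectral projection of $H$ on $[E-C_0/\ell,E+C_0/\ell]$.

Partition $[-3,3]$ into intervals $I$, called cells, with centers $E_I$. Choose them so that, up to constant factors,
$$|I|^{-1}\asymp\ell_I\asymp\min\big(M,d(E)^{-2}\big)\qquad(E\in I),$$
with integers $1\le\ell_I\le M/2$. Neighboring cells then have comparable lengths. Integrating $\min(M,d^{-2})$ and its square root gives
$$\#\{I\}\le C\sqrt M,\qquad\#\{I\text{ meeting }\{d>\delta\}\}\le C/\delta,\qquad\sum_I|I|^{1/2}\le C\ln M.\tag{S-2}$$

Let $\psi_\mu$ be an orthonormal eigenbasis with energies $E_\mu$. For an arc $A$ of the ring with indicator $\chi_A$, put
$$p_\mu=\|\chi_A\psi_\mu\|^2,\qquad Z_I=\sum_{E_\mu\in I}\sqrt{p_\mu(1-p_\mu)}.$$

**Proposition 2.** *Let $(E,\ell)$ and $(E',\ell)$ be admissible, with $\ell\le M/2$. Uniformly in the site $j$, the cell $I$, and the arc $A$:*

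*(i) $\|P(E,\ell)|j\rangle\|\prec\ell^{-1/2}$;*

*(ii) $\|P(E,\ell)\Lambda P(E',\ell)\|\prec M^{1/8}\ell^{-1/2}$;*

*(iii) $Z_I\prec1$.*

*Proof of (i).* Take the solution at energy $E$ with values $0$ and $-1$ at $j$ and $j+1$, and set it to zero to the left of $j$. Multiply it by a linear ramp that falls from one to zero over $\ell$ sites. By Proposition 1(i), the resulting vector $\varphi$ satisfies
$$\|\varphi\|\prec\ell^{1/2},\qquad\|(H-E)\varphi-|j\rangle\|\prec\ell^{-1/2}.$$
Now apply $P(E,\ell)$, on whose range $\|H-E\|\le C_0/\ell$.

*Proof of (ii).* We may assume $\ell$ is large, so that $E$ and $E'$ lie within $O(\ell^{-1/2})$ of resonances. Put $K_n=T_n(E)^T\sigma_zT_n(E')$. We first show that
$$\max_{m\le2\ell}\Big\|\sum_{n\le m}K_n\Big\|\prec\sqrt\ell.\tag{S-3}$$

Exactly at the resonances, the map $\mathcal LN=\mathbb E[D(E)^TND(E')]$ is diagonal in the eigenbases of the dimer matrices. Each eigenvalue is the average of two unit complex numbers.

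- For equal resonances, the eigenvalues are $(1+e^{\pm4ik})/2\ne1$, and $1$ twice. The matrix $\sigma_z$ has no component along the latter two, since $e^T\sigma_z\bar e=0$.
- For opposite resonances, each average contains $-e^{\pm2ik}\ne1$, so no eigenvalue equals one.

Thus some fixed $N$ satisfies $N-\mathcal LN=\sigma_z+O(\ell^{-1/2})$ at $(E,E')$. With $N_n=T_n(E)^TNT_n(E')$,
$$K_n=N_n-\mathbb E(N_{n+1}|\text{past})+O(\ell^{-1/2})\|T_n(E)\|\|T_n(E')\|.$$
The first two terms sum to a martingale plus boundary terms. Burkholder's inequality and Proposition 1(i) give Eq. (S-3).

Next take unit vectors $\varphi,\varphi'$ in the ranges of the two projections. Cut the ring into blocks $b$ of between $\ell$ and $2\ell$ dimers. Put $a_b=\|\chi_b\varphi\|+\ell\|\chi_b(H-E)\varphi\|$, so that $\sum_ba_b^2\le C$.

On each block write $\Phi_n=T_nc_n$, with $T_n$ starting at the block's left end. Variation of constants gives
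$$\max_n|c_n|+\sum_n|c_n-c_{n-1}|\le C\ell^{-1/2}a_b\max_n\|T_n\|,$$
and likewise for $\varphi'$. The block contributes $-\sum_nc_n^\dagger K_nc_n'$ to $\langle\varphi,\Lambda\varphi'\rangle$. Summation by parts and Eq. (S-3) bound this by $\Omega_ba_ba_b'$, where $\Omega_b\prec\ell^{-1/2}$ does not depend on $\varphi,\varphi'$. There are at most $M$ blocks, so $\max_b\Omega_b\prec M^{1/8}\ell^{-1/2}$. Cauchy–Schwarz in $b$ proves (ii).

*Proof of (iii).* We eliminate double resonances, as is usual in localization proofs [15]. Counting zeros locally keeps the constants independent of $\ell=\ell_I$. We show that
$$\sum_{E_\mu\in I}\|\chi_b\psi_\mu\|\,\|\chi_{b'}\psi_\mu\|\quad\text{has }L^p\text{ norm at most }C_pe^{-c_pr}\tag{S-4}$$
for blocks $b,b'$ of at most $\ell$ dimers at distance $4r\ell$.

Fix dimers $n\in b$ and $n'\in b'$. By Proposition 1(i), $\|\chi_b\psi_\mu\|\le X_b\sqrt\ell\,|\Phi_{\mu,n}|$ for all $E_\mu\in I$, with $X_b\prec1$. For bounded $r$, Cauchy–Schwarz and part (i) give Eq. (S-4). We may therefore assume $r$ is large, which forces $\ell\asymp d(E)^{-2}$ on $I$.

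Let $m=\lceil r\ell\rceil$ and $m'=\lceil\kappa r\ell\rceil$, with $\kappa<1$ to be chosen. Put
$$\xi=T(n,n-m)(1,0)^T,\qquad T'=T(n+m',n).$$
Every solution at energy $E$ satisfies
$$|T'\xi|\,|\Phi_n|\le|\xi|\,|\Phi_{n+m'}|+\|T'\|\,|\Phi_{n-m}|.\tag{S-5}$$
To see this, choose $\xi'$ so that $T'\xi'$ is a unit vector perpendicular to $T'\xi$. Then use conservation of Wronskians in the identity $(\xi\wedge\xi')\Phi_n=(\Phi_n\wedge\xi')\xi+(\xi\wedge\Phi_n)\xi'$.

Define $\rho^2=(|\xi|^2+\|T'\|_2^2)/|T'\xi|^2$. Since $|T'\xi|\ge|\xi|/\|T'\|$,
$$\rho\le\frac{|\xi|}{|T'\xi|}+\frac{2\|T'\|^2}{|\xi|}.$$
The variables $\xi$ and $T'$ are independent. Proposition 1 therefore gives $\mathbb E\rho^a\le Ce^{-c\kappa r}+Ce^{C\kappa r-cr}$, which decays exponentially for small fixed $\kappa$.

For small $c_1>0$, consider the polynomial in $E$
$$q_n(E)=e^{-2c_1r}|T'\xi|^2-|\xi|^2-\|T'\|_2^2.$$
It has three properties.

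1. For each fixed $E\in I$, Markov's inequality gives $\mathbb P(q_n(E)<1)\le Ce^{-cr}$.
2. If $q_n(E)>0$, Eq. (S-5) gives $|\Phi_n|\le e^{-c_1r}(|\Phi_{n+m'}|+|\Phi_{n-m}|)$.
3. On the event $q_n(E_I)\ge1$, Jensen's formula bounds the number of zeros in $I$ by $C\ln\sup_{|z-E_I|\le2|I|}|q_n(z)|$. By Proposition 1(i), its expectation on that event is $O(r)$.

The polynomials $q_n$ and $q_{n'}$ are independent. Suppose both are nonpositive at some point of $I$. The smallest such point is the left endpoint of $I$, or a zero of one of them. Condition on that polynomial and apply property 1 to the other at each of its zeros. With property 3, this event has probability at most $C(1+r)e^{-cr}$.

Outside this event, property 2 applies at $n$ or at $n'$ to every eigenfunction with energy in $I$. On the event itself we use Cauchy–Schwarz. Part (i) and Hölder's inequality then give Eq. (S-4).

Finally, tile $A$ and its complement by blocks. At most $C(1+r)$ pairs, with one block on each side, have distance between $4r\ell$ and $4(r+1)\ell$. Summing Eq. (S-4) over all pairs proves (iii). ∎

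## III. Reduction of the roughness and the EE to a one-particle operator

Define
$$\Delta=\Delta_A(t)=e^{iHt}\chi_Ae^{-iHt}-\chi_A,\qquad\Gamma=\Delta-\Lambda\Delta\Lambda.$$
The one-particle density matrix is $\varrho=e^{-iHt}\frac{1+\Lambda}2e^{iHt}$. Let $\nu_i$ be the eigenvalues of $\chi_A\varrho\chi_A$. The number variance in $A$ is $\sum\nu_i(1-\nu_i)$, and the entropy $S_A$ is the sum of their binary entropies [16].

The commutator $[\chi_A,\varrho]$ has the nonzero singular values $\sqrt{\nu_i(1-\nu_i)}$, each twice. It is unitarily equivalent to $\Gamma\Lambda/2$. Hence $\|\Gamma\|\le1$ and
$$\operatorname{Var}\hat N_A=\tfrac18\operatorname{tr}\Gamma^2,\qquad S_A=\tfrac12\operatorname{tr}s(\Gamma),\qquad\langle\hat N_A\rangle_t-\langle\hat N_A\rangle_0=\tfrac12\operatorname{tr}\Lambda\Delta.\tag{S-6}$$

Let $Q_K$ project on the energies with $d(E)\le K/\sqrt{gM}$, and let $P_I$ project on the cell $I$.

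**Proposition 3.** *Uniformly in $t$ and $A$:*

*(i) $\|\Delta\|_1\prec\sqrt M$ and $\mathbb E\|\Delta(1-Q_K)\|_1\le C\sqrt M/K$;*

*(ii) $\mathbb E(\operatorname{tr}\Lambda\Delta)^2=o(\sqrt M)$;*

*(iii) $\mathbb E|\operatorname{tr}\varphi(\Gamma)-2\operatorname{tr}\varphi(\Delta)|=o(\sqrt M)$ for $\varphi(x)=x^2$ and for $\varphi=s$.*

*Proof.* (i) In the definition of $\Delta$ we may replace $\chi_A$ by $\tilde\chi=\chi_A-\sum_\mu p_\mu|\psi_\mu\rangle\langle\psi_\mu|$. Since $\|\tilde\chi\psi_\mu\|^2=p_\mu(1-p_\mu)$, we get $\|\Delta P_I\|_1\le2Z_I$. Sum over cells using Eq. (S-2) and Proposition 2(iii).

(ii) For separated intervals $I,I'$, the matrix $X=P_I\chi_AP_{I'}$ solves $[H,X]=P_I[H,\chi_A]P_{I'}$. Solving this Sylvester equation by a Laplace integral gives
$$\|X\|_1\le\frac{\|P_I[H,\chi_A]P_{I'}\|_1}{\operatorname{dist}(I,I')}.$$
The commutator $[H,\chi_A]$ is supported on four sites, so Proposition 2(i) applies. For equal or adjacent cells we use $\|\Delta P_I\|_1\le2Z_I$. In every case,
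$$\|P_I\Delta P_{I'}\|_1\prec\frac{(|I||I'|)^{1/2}}{\operatorname{dist}(I,I')+|I|+|I'|}.\tag{S-7}$$
If $|I|\le|I'|$, Proposition 2(ii) gives $\|P_{I'}\Lambda P_I\|\prec M^{1/8}|I'|^{1/2}$. Consequently
$$|\operatorname{tr}\Lambda\Delta|\prec M^{1/8}\sum_I|I|^{1/2}\sum_{I'}\frac{|I'|}{\operatorname{dist}(I,I')+|I|+|I'|}\le CM^{1/8}\ln^2M.$$

(iii) We have
$$\|\Delta\Lambda\Delta\|_1\le2\|\Delta(1-Q_K)\|_1+\|\Delta\|_1\|Q_K\Lambda Q_K\|.$$
Proposition 2(ii) with $\ell\asymp\sqrt M$ gives $\|Q_K\Lambda Q_K\|\prec C_KM^{-1/8}$. Letting $M\to\infty$ and then $K\to\infty$ shows that $\mathbb E\|\Delta\Lambda\Delta\|_1=o(\sqrt M)$.

For even $n$, expand $\Gamma^n$. The two unmixed terms each have trace $\operatorname{tr}\Delta^n$, and every other term contains $\Delta\Lambda\Delta$. This proves the claim for even polynomials that vanish at zero.

The function $s(x)/x$ is odd and continuous on $[-1,1]$. So for every $\varepsilon>0$ some such polynomial $q$ satisfies
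$$|s(x)-q(x)|\le\varepsilon|x|.\tag{S-8}$$
By (i), replacing $s$ by $q$ costs $O(\varepsilon\sqrt M)$. ∎

Invariance under translation by two sites gives $\mathbb E\langle\hat h_j\rangle_t=0$ for even $j$, so $|h_{\rm av}|\le1/2$. Equation (S-6) and Proposition 3 now yield, uniformly in $t$,
$$w^2=\frac1{4M}\sum_j\mathbb E\operatorname{tr}\Delta_{[1,j]}^2+o(\sqrt M),\qquad S_{\rm EE}=\mathbb E\operatorname{tr}s(\Delta_{[1,M/2]})+o(\sqrt M).\tag{S-9}$$
In particular, both are at most $C\sqrt M$ at all times.

## IV. Scaling functions and saturation

The operator $\mathcal D$ is defined rigorously by substituting $\Psi=Y_0\Xi$, with $Y_0=Y(x;0)$. Its eigenvalue equation becomes $-i\sigma_z\Xi'=\zeta\,Y_0^\dagger Y_0\,\Xi$. This is a regular canonical system with a self-adjoint boundary condition, so its spectrum is discrete. The same construction is used for stochastic Dirac operators in Ref. [12].

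In this section $\varphi$ is either $x^2$ or $s$.

**Proposition 4.** *The limit in Eq. (5) exists uniformly in $y$ and $u$. If $j/M\to y$, then, locally uniformly in $u$,*
$$WM^{-1/2}\,\mathbb E\operatorname{tr}\varphi\big(\Delta_{[1,j]}(uM/v)\big)\to\mathcal T_\varphi(y,u).$$

*Proof.* Changing $j$ by one changes $\Delta$ by at most $2$ in trace norm, so we take $j$ even.

*Step 1: energy blocks.* Cut the two windows of $Q_K$ into blocks of length $Lv/M$, with a uniformly random offset. Let $\Delta'=\sum\Pi\Delta\Pi$, summed over the block projections.

Consider subintervals of length $v/M$ that are $m$ lengths apart. The argument for Eq. (S-7), with $\ell\asymp M$, shows that the corresponding part of $\Delta$ has mean squared Hilbert–Schmidt norm at most $C_K/(1+m)^2$. Each block boundary therefore costs $C_K\ln L$. With Proposition 3(i),
$$\mathbb E\|\Delta-\Delta'\|_2^2\le\sqrt M\Big(\frac CK+C_K\frac{\ln L}L\Big).\tag{S-10}$$
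For $n\ge2$ we have $|\operatorname{tr}\Delta^n-\operatorname{tr}\Delta'^n|\le n\|\Delta\|_2\|\Delta-\Delta'\|_2$. Also $\|\Delta'\|_1\le\|\Delta\|_1$, so Eq. (S-8) covers $\varphi=s$. Thus $\Delta'$ may replace $\Delta$, with an error that vanishes on the scale $\sqrt M$ as $L\to\infty$ and then $K\to\infty$. This is uniform in $t$ and $j$.

Average over the offset, and use the equivalence of the two resonances and $v\sqrt g=\sqrt2W$. This gives
$$\mathbb E\operatorname{tr}\varphi(\Delta')=\frac{\sqrt{2M}}{WL}\int_{-K}^Kd\lambda\;\mathbb E\operatorname{tr}\varphi(\Pi\Delta\Pi)+O_{K,L}(1),\tag{S-11}$$
where $\Pi$ projects on the block starting at $-W+\lambda/\sqrt{gM}$.

*Step 2: convergence of one block.* Let $\mathcal J=i[H,\chi_A]$ and $R(z)=(H-z)^{-1}$. Then $\Delta=\int_0^te^{iHt'}\mathcal Je^{-iHt'}dt'$. For even $n$, with $z_{n+1}=z_1$,
$$\operatorname{tr}(\Pi\Delta\Pi)^n=\oint\prod_{l=1}^n\frac{dz_l}{2\pi i}\,\frac{e^{it(z_l-z_{l+1})}-1}{i(z_l-z_{l+1})}\;\operatorname{tr}\big[R(z_1)\mathcal J\cdots R(z_n)\mathcal J\big].\tag{S-12}$$
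The contours enclose the eigenvalues in the block.

The current $\mathcal J$ is supported on the two cut bonds. Solving the equation with a source at the cut $x'$ shows that the $2\times2$ block of $R(z)\mathcal J$ between cuts $x$ and $x'$ is
$$\pm i\,T(x,x')\,[1-T_{\rm ring}(x')]^{-1}.$$
Here $T_{\rm ring}(x')$ goes once around the ring from $x'$, and the sign distinguishes the two cuts. For $x=x'$ there is an additional constant, which drops out of the contour integral. The same formula holds for $\mathcal D$, whose current is $\sigma_z(\delta_0-\delta_y)$.

The trace is unchanged by a $z$-independent change of basis at each cut. We use the adapted basis, rotated by $e^{i\theta_n\sigma_z}$. After rescaling $z$ and $t$, Eq. (S-12) is then a function of $Y_{j/2}$, $Y_{M/2}$, and $\theta_{M/2}$. It is the same function that gives the corresponding trace for $\mathcal D$.

Since $\theta$ is uniform and independent, almost surely neither $0$ nor $L$ is an eigenvalue of $\mathcal D$. Proposition 1(ii) therefore gives convergence in law. Proposition 2(i) gives $\operatorname{tr}\Pi\prec C_{K,L}$, which supplies uniform integrability. It also lets us pass from polynomials to $s$ by uniform approximation.

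*Step 3: removal of the cutoffs.* At fixed $K$ and $L$, Eq. (S-11) multiplied by $W/\sqrt M$ converges to the expression in Eq. (5). Apply the uniform error estimate of Step 1 first to $Q_K\Delta Q_K$ and then to $\Delta$. The Cauchy criterion gives the limits in $L$ and $K$, and the stated convergence. ∎

Equation (S-9) and Proposition 4 prove part (b) of both theorems.

**Proposition 5.** *The limit $\mathcal T_\varphi(y,\infty)=\lim_{u\to\infty}\mathcal T_\varphi(y,u)$ exists. It is also the limit, as $M\to\infty$ with $j/M\to y$, of the infinite-time average of $WM^{-1/2}\,\mathbb E\operatorname{tr}\varphi(\Delta_{[1,j]})$.*

*Proof.* The approximations above are uniform in time. It therefore suffices to treat fixed $K,L$ and an even power $x^n$. Let $\lambda\ne0$.

*The spectrum is almost surely simple.* A double eigenvalue requires $e^{i\theta\sigma_z}Y(1;\zeta)=1$. The entire function $Y_{12}(1;\cdot)$ is almost surely nonzero at $\zeta=0$, because $Y_0$ moves the center of the unit disc by a hyperbolic Brownian motion. It thus has countably many zeros, and the independent angle $\theta$ almost surely avoids the corresponding values. We can then write the eigenfunctions as $\Psi_\mu=(a_\mu,\bar a_\mu)^T$, with eigenvalues $\zeta_\mu$.

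*The functions $a_\mu^2$ are linearly independent over $\mathbb R$.* Suppose that a finite sum $\sum c_\mu a_\mu^2$ vanishes identically. Each $\Xi_\mu=Y_0^{-1}\Psi_\mu$ is continuously differentiable, so the quadratic variation of the sum can be computed pathwise from that of $Y_0$. It equals
$$4\lambda^2\int\Big(\sum c_\mu|a_\mu|^2\Big)^2dx.$$
Hence $\sum c_\mu\Psi_\mu\Psi_\mu^\dagger=0$, and so $\sum c_\mu\Xi_\mu\Xi_\mu^\dagger=0$. Differentiating gives $\sum c_\mu\zeta_\mu[\sigma_z,\Psi_\mu\Psi_\mu^\dagger]=0$, that is, $\sum c_\mu\zeta_\mu a_\mu^2=0$. Iteration and the Vandermonde determinant force all $c_\mu=0$.

*The frequencies have absolutely continuous laws.* We use the standard directional-derivative argument [17]. Replace $B$ by $B+\varepsilon\int\eta$, with $\eta$ smooth. This adds a bounded potential to $\mathcal D$, and first-order perturbation theory gives
$$\partial_\varepsilon\zeta_\mu=-2\lambda\operatorname{Im}\int\eta\,\bar a_\mu^2.$$
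By linear independence, each nontrivial integer combination $\sum m_\mu\zeta_\mu$ has nonzero derivative for some $\eta$ in a fixed countable dense set. Along that direction, among points with nonzero derivative, the preimage of a Lebesgue-null set is null. By the Cameron–Martin and Fubini theorems, these combinations almost surely avoid any given null set.

The block trace for $\mathcal D$ is a trigonometric polynomial in $u$ with such combinations as its frequencies. The sum of its absolute coefficients is at most $(2\operatorname{tr}\Pi_L)^n$, which is integrable by Fatou's lemma and Step 2 above. By the Riemann–Lebesgue lemma, its mean converges to the mean of its constant term.

On the lattice, the eigenvalues and the residues in Eq. (S-12) converge to those of $\mathcal D$. With probability tending to one, none of the finitely many nontrivial frequencies vanishes. The lattice time average thus converges to the same constant term. ∎

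This proves part (d) of both theorems, apart from positivity.

## V. Growth law

### Reduction to a single cut

Split $\mathcal J$ into its two bond currents, and split $\Delta$ accordingly. Since $\|H\|\le3$, truncating the Taylor series of $e^{\pm iHt'}$ at order $\lceil10t\rceil$ changes each part by $O(te^{-2t})$ in trace norm. Each truncated part is supported within $10t+O(1)$ sites of its cut and depends only on the potential there. The expressions in Eq. (S-6) are Lipschitz in trace norm and additive over disjoint supports.

Let $t$ be large, let $M_t$ be the least multiple of four above $60t$, and let $M\ge M_t$.

- If both $A$ and its complement are longer than $25t$, the two cuts contribute independently. For even cuts, the joint law is that of the half-ring problem of size $M_t$, up to exponentially small errors.
- Otherwise the whole region that matters fits inside a ring of size $M_t$, and Proposition 3 bounds its contribution by $C\sqrt t$. This case accounts for a fraction $O(t/M)$ of the terms in Eq. (2).

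Moving a cut by one site changes the entropy and $(\mathbb E\langle\hat h_j^2\rangle)^{1/2}$ by $O(1)$. Together with Eq. (S-9), this proves part (a) of both theorems. For bounded $t$ one simply uses $\|\Delta\|_1\le Ct$.

Put $u_0=v/60$. Propositions 3 and 4 for the ring of size $M_t$ give
$$w^2=\Big[\frac{\mathcal T_{x^2}(\frac12,u_0)}{4\sqrt{u_0}}+O(t/M)+o(1)\Big]\frac{\sqrt{vt}}W,\qquad S_{\rm EE}=\Big[\frac{G(u_0)}{\sqrt{u_0}}+o(1)\Big]\frac{\sqrt{vt}}W.\tag{S-13}$$
Comparison with part (b) shows that $G(u)/\sqrt u$ is constant for $u\le u_0$. This constant is $\sigma$.

Now let $n(t)=\mathbb E\operatorname{tr}\Delta^2$ for the half-line $\{j\ge1\}$ of the infinite chain, with indicator $\chi$. The same argument gives
$$n(t)=[c_*+o(1)]\sqrt t,\qquad 2c_*=\frac{\mathcal T_{x^2}(\frac12,u_0)}{\sqrt{u_0}}\,\frac{\sqrt v}W.$$

### The amplitude

**Proposition 6.** $c_*=2\sqrt v/W$.

*Proof.* Plancherel's identity gives
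$$2\eta\int_0^\infty e^{-2\eta t}n(t)\,dt=\frac\eta\pi\int dE\;\mathbb E\|[\chi,R(E+i\eta)]\|_2^2.\tag{S-14}$$

*Energies away from the resonances.* On a ring, the integrand before averaging is
$$\sum_{\mu,\mu'}\frac{|\langle\psi_\mu,\chi_A\psi_{\mu'}\rangle|^2(E_\mu-E_{\mu'})^2}{|E_\mu-E-i\eta|^2\,|E_{\mu'}-E-i\eta|^2}.$$
Integrate it over $d(E)>2K\sqrt\eta$. Pairs with at least one eigenvalue in $\{d>K\sqrt\eta\}$ contribute at most $4\sum Z_I$ to Eq. (S-14), summed over the cells meeting that set. The mean of this sum is at most $C/(K\sqrt\eta)$. The other pairs contribute at most $C\eta(K\sqrt\eta)^{-3}$, because $\|[H,\chi_A]\|_2^2=4$.

These bounds are uniform in $M$, so they pass to the infinite chain by Fatou's lemma. Hence only $d(E)=O(\sqrt\eta)$ matters at order $\eta^{-1/2}$.

*Energies near a resonance.* Write the solutions decaying to the right and to the left as $(1,r_+)^T$ and $(r_-,1)^T$ at the cut, in the adapted basis. Across the cut, the Green's function is their product divided by their Wronskian. The squared norm of each solution on its half-line is its boundary current divided by $\eta$. Therefore
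$$\|[\chi,R]\|_2^2=\frac\tau{2\eta^2},\qquad\tau=\frac{(1-|r_+|^2)(1-|r_-|^2)}{|1-r_+r_-|^2}\le1.$$

Put $E=-W+\lambda\sqrt{\eta/(gv)}$, and apply Proposition 1(ii) with length scale $M\simeq v/\eta$ and $\zeta=i$. In the limit, $d(\Psi^\dagger\sigma_z\Psi)=-2|\Psi|^2dx$, so the Weyl disc at length $x$ has radius at most $e^{-2x}$. Thus $r_+$ converges in law to the Weyl limit point of Eq. (4).

Read from right to left, that point is a stationary solution of
$$dr=-(2+\lambda^2)r\,dx+\lambda(d\bar B-r^2dB).$$
Its phase is uniform, because $B$ is isotropic. By Itô's formula, $\nu=|r|^2/(1-|r|^2)$ has generator
$$\lambda^2\,\partial_\nu\,\nu(1+\nu)\,\partial_\nu-4\nu(1+\nu)\,\partial_\nu.$$
Its unique stationary law is exponential with mean $\lambda^2/4$. This is the known reflection law of an absorbing disordered wire [18].

The coefficient $r_-$ is independent of $r_+$ and has the same limiting law, by reflection symmetry. Averaging over the phase turns $\tau$ into $1/(1+\nu_++\nu_-)$. Hence
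$$\int d\lambda\;\mathbb E\tau\ \longrightarrow\ \int d\lambda\int_0^\infty\frac{xe^{-x}\,dx}{1+x\lambda^2/4}=\pi^{3/2}.$$

With both resonances included, Eq. (S-14) is asymptotic to $\sqrt{\pi/(gv\eta)}$. Its left side is asymptotic to $c_*\sqrt{\pi/(8\eta)}$. Therefore $c_*=\sqrt{8/(gv)}=2\sqrt v/W$. ∎

### Completion of the proofs

Proposition 6 gives $\mathcal T_{x^2}(\frac12,u)=4\sqrt u$ for $u\le u_0$. Equation (S-13) then proves Theorem 1(c) and Eq. (6). The inequality $s(x)\ge x^2\ln2$ gives $G\ge(\ln2)\,\mathcal T_{x^2}(\frac12,\cdot)$, and hence $\sigma\ge4\ln2$.

It remains to prove positivity in part (d). The quantity
$$\operatorname{tr}\Delta^2=2\sum_{\mu,\mu'}|\langle\psi_\mu,\chi_A\psi_{\mu'}\rangle|^2\,\big[1-\cos(E_\mu-E_{\mu'})t\big]$$
is at most twice its time average. Since $F$ and $\mathcal T_{x^2}(\frac12,\cdot)$ are positive for small $u$, their limits at infinity are positive.

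Finally, $\|\Delta(t+t')\|_2\le\|\Delta(t)\|_2+\|\Delta(t')\|_2$. A zero of either function at some $u>0$ would therefore force zeros at all multiples of $u$, contradicting the positive limit. Positivity of $G$ and of its limit follows from the lower bound above. This completes the proofs of Theorems 1 and 2. ∎
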